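\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbf{R}^n}
\newcommand{\Ro}{\mathbf{R}^n\setminus\{0\}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Exact Kato--Jensen asymptotics]{Exact Kato--Jensen asymptotics for higher order Schr\"odinger operators}
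\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large time behavior of $e^{-itH}P_{ac}(H)$ in weighted $L^2$ spaces for $H=(-\Delta)^m+V$ on $\Rn$, for all $m,n\ge1$. No spectral assumption is made: zero resonances of every kind, a zero eigenvalue and positive embedded eigenvalues are all allowed. The propagator is asymptotic to a nonzero finite rank operator times $t^{-\rho/m}(\log t)^{2\kappa}$ or $1/\log t$, where $\rho$ and $\kappa\in\{-1,0,1\}$ are read off from the behavior at infinity of the solutions of $H\psi=0$. We need only $|V(x)|\lesssim\la x\ra^{-\beta}$ with $\beta>\max\{2m,\rho/m+1/2\}$, and weights of order $s>\rho$. None of these inequalities can be weakened in general. We also characterize when the local decay estimate holds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds and problems}

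Let $m,n\ge1$ be integers. We study the operator
\begin{equation}\label{V}
H=H_0+V,\qquad H_0=(-\Delta)^m,\qquad |V(x)|\lesssim\la x\ra^{-\beta},
\end{equation}
on $L^2(\Rn)$, where $V$ is real and measurable and $\la x\ra=(1+|x|^2)^{1/2}$. Let $L^2_s$ be the space with norm $\|f\|_s=\|\la x\ra^sf\|_{L^2}$, and let $B(s,s')$ be the space of bounded operators from $L^2_s$ to $L^2_{s'}$. A \emph{Kato--Jensen estimate} is a decay estimate for $e^{-itH}P_{ac}$ in $B(s,-s')$, where $P_{ac}$ projects onto the absolutely continuous subspace of $H$.

For $m=1$ the theory goes back to Jensen and Kato \cite{JK}, Jensen \cite{J80,J84} and Murata \cite{Mu}; see also \cite{JN}. These authors expand the resolvent at zero and show how a resonance or an eigenvalue there slows the decay. For $m\ge2$ and $n>2m$, Feng, Soffer, Wu and Yao \cite{FSWY} obtained the rate $|t|^{-n/2m}$ when zero is regular, $\beta>n$ and $s,s'>n/2$. Under stronger decay they also treated resonances and eigenvalues, for $n\ge3m-1$ ($m$ even) and $n\ge3m$ ($m$ odd).

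The remaining dimensions have since been reached. Resolvent expansions for all threshold types are due to Cheng, Huang, Huang and Zheng \cite{CHHZ} for odd $n<4m$, and to Cheng, Soffer, Wu and Yao \cite{CSWY2} for even $n\le4m$. The papers \cite{CSWY1,CSWY2} also prove that several of the resulting Kato--Jensen rates are optimal. Wan and Yao \cite{WY} analyzed the case $m=n=2$ in detail. Erdo\u gan, Goldberg and Green \cite{EGG} allowed scaling-critical potentials when zero is regular and $2m<n<4m$, and zero eigenvalues with vanishing moments were studied in \cite{EGL}. These later works concern $L^1\to L^\infty$ or $L^p$ bounds, which our results do not imply. Table~\ref{tab} compares the hypotheses; in it, $k$ is the kind of the resonance.

\begin{table}[h]
\centering\small
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Reference & Dimension & Zero energy & Potential\\
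\hline
\cite{FSWY} & $n>2m$ & regular & $\beta>n$\\
\cite{FSWY} & $n\ge3m-1$ or $3m$ & not regular & $\beta>n+4$ or more\\
\cite{EGG} & $2m<n<4m$ & regular & scaling-critical\\
\cite{CHHZ} & odd $n<4m$ & any & $\beta>\max\{n,4m-n\}+4k+4$\\
\cite{CSWY2} & even $n\le4m$ & any & $\beta>\max\{n,4m-n\}+4k+5$ or more\\
\hline
Theorem \ref{main} & $n\le4m^2-m$ & any & $\beta>2m$\\
Theorem \ref{main} & $n>4m^2-m$ & any & $\beta>\frac{n+m}{2m}$\\
\hline
\end{tabular}
\medskip
\caption{Hypotheses for time decay. All rows but the last two also exclude positive eigenvalues.}\label{tab}
\end{table}

Three problems are left by these works. The first is to find the exact rate in every case, since the kind of the threshold singularity does not determine it. The second is to find how much decay of $V$, and how large a weight, are really needed. The third is to remove the hypothesis that $H$ has no positive eigenvalue, which can fail even for $V\in C_c^\infty$ \cite[Section 7]{FSWY}. In this paper we address all three.

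We do not expand the resolvent at zero, because such expansions require many moments of $V$. Instead we rescale each low dyadic energy range to unit size. The rescaled operators converge to a dilation invariant point interaction, which for that reason has no nonzero eigenvalue. This yields a limiting absorption principle that is uniform in the scale, whatever happens at the threshold. The rate then comes from an elliptic estimate in a large ball.

Several ingredients are borrowed. Dyadic rescaling at low energy was used for asymptotically Euclidean problems in \cite{BH,BB,Ro}, and matching a zero energy problem with a rescaled exterior one is the theme of \cite{GH}. Point interactions as limits of scaled potentials are classical for $m=1$ \cite{AGHH}. The weighted elliptic theory is that of \cite{Ko,LM}. Moving an embedded eigenvalue by a multiple of its projection is a device of \cite{AHS}; a different treatment, by Mourre theory, is indicated in \cite{FSWY}. Identity \eqref{ric} is a variant of identities in \cite{JK,Vo}, and Lemma \ref{rad} is a form of the radiation condition \cite{IS}. Our second counterexample is in the spirit of \cite{GV}.

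\subsection{Main results}

Put $\bA=\frac n2+\mathbf Z$. For $a\in\bA$ let $\cH_a$ be the finite dimensional space of solutions of $H_0h=0$ on $\Ro$ of the form
\[
h(r\theta)=r^{a-n/2}\big(p(\theta)\log r+q(\theta)\big),\qquad r>0,\ \theta\in S^{n-1}.
\]
We call $a$ the \emph{order} of $h$. Up to a logarithm, the $L^2$ norm of $h$ on $R<|x|<2R$ is of size $R^a$. We write $(h,g)_S=\int_{S^{n-1}}h\bar g$.

\begin{definition}\label{def}
Let $\beta>2m$. We say that $h\in\cH_a$ is the \emph{leading term of order $a$} of a solution of $H\psi=0$ if $\la x\ra^{\delta-a}(\psi-h)\in L^2(|x|>1)$ for some $\delta>0$. These $h$ form a subspace $\cL_a$ of $\cH_a$. Put
\[
\rho=\min\{|a|:\ \cL_a\ne0\}.
\]
When $\rho>0$, define $\kappa$ as follows.
\begin{itemize}
\item $\kappa=1$ if there is a nonzero homogeneous $h\in\cL_\rho$ such that either $h\log r+h'\in\cL_\rho$ for some homogeneous $h'$, or $(h,g)_S\ne0$ for some $g\in\cL_{-\rho}$.
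\item $\kappa=-1$ if $\cL_{-\rho}=0$ and $\cL_\rho$ contains no nonzero homogeneous function.
\item $\kappa=0$ otherwise.
\end{itemize}
\end{definition}

We shall see that $\rho\le n/2$ if $n\ge2m$, that $\rho\le m+\frac12$ if $n<2m$, and that $\kappa=0$ if $n$ is odd.

\begin{theorem}\label{main}
Let $m,n\ge1$ and $\beta>2m$. Then $1-P_{ac}$ has finite rank. If $s,s'>\rho$, the following hold in $B(s,-s')$ as $t\to+\infty$.

(I) If $\rho>0$ and $\beta>\frac\rho m+\frac12$, then
\[
e^{-itH}P_{ac}=t^{-\rho/m}(\log t)^{2\kappa}\big(e^{-i\pi\rho/2m}A+o(1)\big).
\]
Here $A$ is a nonzero, nonnegative operator of finite rank, whose range consists of solutions of $H\psi=0$.

(II) If $\rho=0$, then
\[
e^{-itH}P_{ac}=\frac{2m}{\log t}\sum_i\la\cdot,\psi_i\ra\psi_i+O\big((\log t)^{-3/2}\big).
\]
Here the $\psi_i$ solve $H\psi=0$, are orthogonal to $\ker_{L^2}H$, and have leading terms that form an orthonormal basis of $\cL_0$ for $(\cdot,\cdot)_S$.

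(III) If $\beta\le\frac\rho m+\frac12$, then $e^{-itH}P_{ac}=O(t^{1/2-\beta+\epsilon})$ for every $\epsilon>0$.
\end{theorem}

Negative times follow by taking adjoints. Case (III) cannot occur if $n\le4m^2-m$, so in that range $\beta>2m$ is the only hypothesis on $V$.

\begin{remark}\label{regular}
Let $n>2m$. We call zero \emph{regular} if $H\psi=0$ has no nonzero solution in $L^2_{-m}$. For $\beta>2m$ this is the definition of \cite{FSWY}, by (H2) below. In the regular case $\rho=n/2$, $\kappa=0$, and $A$ is a positive multiple of $\la\cdot,\psi\ra\psi$, where $\psi$ is the solution with leading term $1$.

A resonance of the $j$-th kind has order $2m-\frac n2-j+1$. If this is positive and no solution has smaller order, the exact rate is $t^{-(4m-n-2j+2)/2m}$. (For even $n$ this agrees with Section 4 of \cite{FSWY}; the denominator $m$ in the introduction there is a misprint.) The rates $t^{2-n/2m}$, $t^{-1/2m}$ and $1/\log t$ given there for a zero eigenvalue are the worst cases $\rho=\frac n2-2m$, $\frac12$ and $0$.
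\end{remark}

\begin{remark}
For $m=1$, $n=2$ and zero regular one has $\rho=1$ and $\kappa=-1$, which is the rate $t^{-1}(\log t)^{-2}$ of \cite{Mu}. For $m=n=2$, the case $\rho=\kappa=1$ matches the upper bound $t^{-1/2}(\log t)^2$ of \cite{WY}. The second way of getting $\kappa=1$ is an interaction between an eigenfunction and a resonance. For example, if $m=2$, $n=6$, $\cL_0=0$, and both $r^{-2}$ and $r^{-4}$ are leading terms, then the rate is $t^{-1/2}(\log t)^2$.
\end{remark}

Next we give a criterion for local decay. For the regular case without positive eigenvalues, see \cite{FSWY,MY}.

\begin{corollary}\label{local}
Let $\beta>2m$ and $s>m$. The estimate
$\|\la x\ra^{-s}e^{-itH}P_{ac}f\|_{L^2(\mathbf R^{n+1})}\lesssim\|f\|_{L^2}$
holds if and only if $\rho>m$, or $\rho=m$ and $\kappa\le0$.
\end{corollary}

Finally, the hypotheses of Theorem \ref{main} are optimal.

\begin{theorem}\label{sharp}
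(i) Let $\beta>2m$ and $s>0$. Then $\|e^{-itH}P_{ac}\|_{B(s,-s)}\gtrsim t^{-s/m}$ for large $t$. If $m\ge2$, $s<\rho$ and $\beta>\frac sm+\frac12$, the reverse inequality also holds.

(ii) Let $n>2m$ and $\beta=2m$. There are $V$ as in \eqref{V} and $f\in C_c^\infty$ such that $t^{n/2m}\la e^{-itH}f,f\ra$ is unbounded as $t\to+\infty$.

(iii) Let $n>2m$ and $\beta>2m$. There are $V$ as in \eqref{V} and $f\in C_c^\infty$ such that $t^{\beta-1/2}\la e^{-itH}f,f\ra$ has no finite limit as $t\to+\infty$.

In (ii) and (iii), zero is regular and $P_{ac}=1$.
\end{theorem}

Thus, for $n>2m$, the operator $t^{n/2m}e^{-itH}P_{ac}$ converges in $B(s,-s)$ for all $V$ in \eqref{V} with zero regular \emph{if and only if}
\[
\beta>\max\Big\{2m,\frac{n+m}{2m}\Big\}\qquad\text{and}\qquad s>\frac n2.
\]
The endpoint $s=n/2$ fails because the function $\psi$ of Remark \ref{regular} is not in $L^2_{-n/2}$. We prove the necessity of the condition on $\beta$ only in this regular case. We also do not determine which pairs $(\rho,\kappa)$ are realized for given $m$ and $n$.

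Section \ref{s2} states the results at the zero threshold. Section \ref{s3} treats positive energies and proves a decay estimate on one dyadic energy range. Theorem \ref{main} and Corollary \ref{local} are proved in Section \ref{s4}, and Theorem \ref{sharp} in Section \ref{s5}. The proofs of the threshold results are given in Section \ref{s6}; they do not use Sections \ref{s3}--\ref{s5}.

\section{Behavior at zero threshold}\label{s2}

Unless stated otherwise, $\beta>2m$, and we fix $0<\delta<\min\{\frac14,\frac\beta2-m\}$. The $L^2$ norm is $\|\cdot\|$, and $|\cdot|$ is any norm on a finite dimensional space. Let $1_R$ be the indicator function of $B_R=\{|x|<R\}$. Fix a real $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_R=\chi(\cdot/R)$, $\eta_R=1-\chi_R$, $\eta=\eta_1$. We often use the interior estimate
\begin{equation}\label{E}
\sum_{|\gamma|\le2m}d^{|\gamma|}\|\partial^\gamma u\|_{L^2(\Omega')}\lesssim\|u\|_{L^2(\Omega)}+d^{2m}\|H_0u\|_{L^2(\Omega)},
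\end{equation}
valid when $\Omega$ contains the $d$-neighborhood of $\Omega'$.

\subsection{Solutions at zero energy}

If $Y$ is a spherical harmonic of degree $l$ and $\nu=l+n/2$, then
\begin{equation}\label{roots}
\Delta^m(r^{a-n/2}Y)=\prod_{j=0}^{m-1}(a-\nu-2j)\prod_{j=1}^{m}(a+\nu-2j)\cdot r^{a-2m-n/2}Y .
\end{equation}
The roots in $a$ lie in $\bA$ and are at most double. A logarithm occurs exactly at a double root. Inspecting the roots gives the following.
\begin{itemize}
\item[(H1)] Logarithms occur in $\cH_a$ only for even $n\le2m$ and harmonics with $\nu\le a$. For $a\ge0$, the space $\cH_{-a}$ involves only harmonics with $\nu\ge a+2$.
\item[(H2)] If $n>2m$, then $\cH_a=0$ for $2m-\frac n2<a<\frac n2$, and $\cH_{n/2}$ consists of the constants.
\item[(H3)] If $n$ is odd, then $\cH_a$ and $\cH_{-a}$ have no harmonic in common.
\end{itemize}
In particular $\kappa=0$ for odd $n$.

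Let $K_b$ be the space of $u$ on $\Ro$ with $|x|^{|\gamma|-b}\partial^\gamma u\in L^2$ for $|\gamma|\le2m$. Let $X_b$ be the corresponding space on $\Rn$, with $\la x\ra$ in place of $|x|$. The next lemma is Kondrat'ev's theorem \cite{Ko} (see also \cite{LM}). It follows from \eqref{roots} by the Fourier transform in $\log r$.

\begin{lemma}\label{kon}
If $b\notin\bA$, then $H_0:K_b\to|x|^{b-2m}L^2$ is an isomorphism. If $b'<b$ are not in $\bA$, $u\in K_b$, $u'\in K_{b'}$ and $H_0u=H_0u'$ on $\Ro$, then $u-u'\in\bigoplus_{b'<a<b}\cH_a$.
\end{lemma}

Put $\cN^b=\{\psi\in L^2_{-b}:H\psi=0\}$. By \eqref{E}, $\cN^b\subset X_b$. Put $\cE=\cN^0=\ker_{L^2}H$, and let $P_0$ be the orthogonal projection onto $\cE$.

\begin{lemma}\label{fred}
(a) Let $b\notin\bA$. Then $\dim\cN^b<\infty$, the range of $H:X_b\to L^2_{2m-b}$ is the annihilator of $\cN^{2m-b}$, and
\begin{equation}\label{dist}
\operatorname{dist}_{X_b}(u,\cN^b)\lesssim\|Hu\|_{2m-b},\qquad u\in X_b.
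\end{equation}

(b) For $a\in\bA$, the space $\cN^b$ is the same for all $b\in(a,a+1)$; call it $\cN_a$. There is a linear surjection $\ell_a:\cN_a\to\cL_a$ with kernel $\cN_{a-1}$ such that $\psi-\eta\ell_a\psi\in X_{a-\delta}$.

(c) We have $\rho\le\rho_0:=\min\{a\in\bA:a\ge\max(m,n/2)\}$.
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{kon} to $\eta_du$, with $d$ so large that the term $V\eta_du$ can be absorbed. With \eqref{E} this gives $\|u\|_{X_b}\lesssim\|Hu\|_{2m-b}+\|1_{3d}u\|$. By Rellich's theorem the kernel is finite dimensional and the range is closed, which gives \eqref{dist}. Since $C_c^\infty$ is dense in $X_b$, the annihilator of the range is $\cN^{2m-b}$.

(b) If $\psi\in\cN^b$ and $b-2\delta\le b'<b$, then $H_0(\eta\psi)=[H_0,\eta]\psi-\eta V\psi\in|x|^{b'-2m}L^2$. By Lemma \ref{kon}, $\eta\psi\in K_{b'}+\bigoplus_{b'<a<b}\cH_a$ when $b,b'\notin\bA$. Iteration gives the first claim. The choice $b=a+\delta$, $b'=a-\delta$ gives the second.

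(c) Let $a=\rho_0$. Then $|2m-a|\le a$, so we may assume $\cL_{2m-a}=0$, that is, $\cN^{2m-a+\delta}=\cN^{2m-a-\delta}$. The monomial $h=x_1^{a-n/2}$ has degree less than $2m$, so $h\in\cH_a$. The function $f=H(\eta h)$ lies in $HX_{a+\delta}$, so it annihilates $\cN^{2m-a-\delta}$. It also lies in $L^2_{2m-a+\delta}$. By (a), $f=Hw$ with $w\in X_{a-\delta}$. Then $\eta h-w$ is a solution with leading term $h$.
\end{proof}

A nonzero element of $\cH_a$ with $a\ge0$ is not square integrable at infinity. Hence $\cE=\cN_a$ for the largest negative $a\in\bA$. If $\rho>0$, then $\cE=\cN_{-\rho}=\cN_{\rho-1}$.

\subsection{The rescaled operators}

Let $(D_Rf)(y)=R^{n/2}f(Ry)$, a unitary operator, and put
\[
H_R=R^{2m}D_RHD_R^{-1}=H_0+V_R,\qquad |V_R(y)|=R^{2m}|V(Ry)|\lesssim R^{2m-\beta}|y|^{-\beta}.
\]
Put $\omega(R)=R^{-\rho}(\log R)^\kappa$ if $\rho>0$, and $\omega(R)=1/\log R$ if $\rho=0$. The following four propositions are proved in Section \ref{s6}.

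\begin{proposition}\label{limit}
As $R\to\infty$, $H_R$ converges in the strong resolvent sense to a self-adjoint operator $H_*$ that has no nonzero eigenvalue.
\end{proposition}

\begin{proposition}\label{lap}
Let $\frac12<\sigma<1$, and let $I\subset\mathbf R\setminus\{0\}$ be a compact interval. Then $\|(H_R-z)^{-1}\|_{B(\sigma,-\sigma)}\lesssim1$, uniformly for large $R$, $\re z\in I$ and $0<|\im z|\le1$.
\end{proposition}

The essential spectrum of $H$ is $[0,\infty)$. So for some $\lambda_0>0$, the spectrum of $H$ is purely absolutely continuous in $(0,\lambda_0)$ and empty in $(-\lambda_0,0)$.

\begin{proposition}\label{gain}
Let $s>\rho$. There is an integer $J$ such that, uniformly for large $R$ and for bounded Borel functions $\Phi$ with compact support in $(0,\infty)$,
\[
\|\Phi(R^{2m}H)\|_{B(s,-s)}\lesssim\omega(R)^2\sum_{j=-2}^{2J}\|H_R^j\Phi(H_R)\|_{B(s,-s)}.
\]
If $0<s<\rho$ and $s\notin\bA$, the same holds with $R^{-s}$ in place of $\omega(R)$.
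\end{proposition}

\begin{proposition}\label{meas}
Let $s>\rho$. The following hold in $B(s,-s)$ as $R\to\infty$.

(a) If $\rho>0$, there is a nonzero $A_0\ge0$ with range in $\cN_\rho$ such that
\[
\omega(R)^{-2}\Phi(R^{2m}H)P_{ac}\to A_0\int_0^\infty\Phi(\lambda)\lambda^{\rho/m-1}\,d\lambda,\qquad\Phi\in C_c(\mathbf R).
\]

(b) If $\rho=0$ and $\Phi\in C_c^\infty(\mathbf R)$ is real and equals $1$ near $0$, then
\[
\Phi(R^{2m}H)^2P_{ac}=\frac1{\log R}\sum_i\la\cdot,\psi_i\ra\psi_i+O\big((\log R)^{-3/2}\big).
\]
\end{proposition}

\section{Higher energy estimates and decay on one energy range}\label{s3}

\subsection{Limiting absorption principle}

Let $\cR_0(z)=(H_0-z)^{-1}$. For $j\ge0$ and $\sigma>j+\frac12$, the derivative $\partial_z^j\cR_0(z)\in B(\sigma,-\sigma)$ extends continuously to both sides of $(0,\infty)$, and
\begin{equation}\label{free}
\|\partial_z^j\cR_0(z)\|_{B(\sigma,-\sigma)}\lesssim|z|^{-(j+1)(1-1/2m)},\qquad|z|\ge c>0.
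\end{equation}
This reduces to the classical case $m=1$ by partial fractions; see \cite{Ag,JK} and \cite[Section 3]{FSWY}. We also use two results of Agmon, see \cite{Ag} and \cite[Chapter XIV]{Ho}.
\begin{itemize}
\item[(A1)] The positive eigenvalues of $H$ have finite multiplicity and do not accumulate in $(0,\infty)$. Their eigenfunctions lie in $L^2_N$ for every $N$.
\item[(A2)] If $\lambda>0$, $G\in L^2_1$ and $\im\la\cR_0(\lambda+i0)G,G\ra=0$, then $\cR_0(\lambda+i0)G\in L^2$.
\end{itemize}
By \eqref{free} and a Neumann series, $H$ has no large eigenvalue. By (A1) and Proposition \ref{lap}, the projection $P_+$ onto all eigenfunctions with positive eigenvalue has finite rank. Put $\widetilde H=H-cP_+$, with $c$ larger than these eigenvalues. Then $\widetilde H$ has no positive eigenvalue.

\begin{lemma}\label{high}
Let $\frac12<\sigma<1$ and $\lambda_1>0$. For $\re z\ge\lambda_1$ and $0<|\im z|\le1$ we have $\|(\widetilde H-z)^{-1}\|_{B(\sigma,-\sigma)}\lesssim|z|^{-1+1/2m}$.
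\end{lemma}

\begin{proof}
For large $|z|$ this follows from \eqref{free} and a Neumann series. Suppose that it fails for bounded $z$. After complex conjugation if necessary, there are $z_k\to\lambda>0$ with $\im z_k>0$, and $U_k=(\widetilde H-z_k)^{-1}F_k$ with $\|U_k\|_{-\sigma}=1$ and $\|F_k\|_\sigma\to0$. Put $Y=V-cP_+$. By \eqref{E} and Rellich's theorem we may assume that $U_k\rightharpoonup U$ in $L^2_{-\sigma}$ and $YU_k\to YU$ in $L^2_1$. Then
\[
U_k=\cR_0(z_k)(F_k-YU_k)\to U=-\cR_0(\lambda+i0)YU\quad\text{in }L^2_{-\sigma},
\]
so $U\ne0$. Since $\la U,YU\ra$ is real, (A2) gives $U\in L^2$. Thus $\lambda$ is an eigenvalue of $\widetilde H$, a contradiction.
\end{proof}

It follows that $1-P_{ac}$ has finite rank, and that $\varphi(H)P_{ac}=\varphi(\widetilde H)$ for bounded $\varphi$ supported in $(0,\infty)$.

\subsection{A radiation estimate}

\begin{lemma}\label{rad}
Let $\sigma>\frac12$ and $k\ge k_0>0$. Then
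\[
\big\|\partial_k\big(e^{\mp ik|x|}\cR_0(k^{2m}\pm i0)\big)\big\|_{B(\sigma+1,-\sigma)}\lesssim k^{1-2m}.
\]
\end{lemma}

\begin{proof}
We treat the upper sign. Write $\cR_0(k^{2m}+i0)=m^{-1}k^{2-2m}\Gamma+k^{-2m}b(D/k)$, where $\Gamma=(-\Delta-k^2-i0)^{-1}$ and $b$ is a smooth symbol of order at most $0$. The second term satisfies the bound, since $b(D/k)$ and $k\partial_kb(D/k)$ are uniformly bounded on $L^2_1$.

Fix $\frac12<\sigma'<\sigma$. Recall that $k\Gamma$ and $\nabla\Gamma$ are uniformly bounded in $B(\sigma',-\sigma')$ \cite{Ag}. Let $\theta_0=1_1$ and $\theta_j=1_{2^j}-1_{2^{j-1}}$ for $j\ge1$. It suffices to show that
\begin{equation}\label{dy}
\|\theta_j(\partial_k\Gamma-i|x|\Gamma)\theta_l\|\lesssim k^{-1}2^l2^{\sigma'(j+l)}.
\end{equation}
Scaling gives $k\partial_k\Gamma=[x\cdot\nabla,\Gamma]-2\Gamma$. This proves \eqref{dy} for $j\le l+j_0$, for any fixed $j_0$.

Let $j>l+j_0$, with $j_0$ large. The kernel of $\Gamma$ is $k^{n-2}g(k|x-y|)$. For large $r$ we have $g(r)=r^{-(n-1)/2}e^{ir}g_0(r)$, where $g_0$ is a symbol of order $0$ with a nonzero limit. So the kernel in \eqref{dy} is that of $\theta_j\Gamma\theta_l$ multiplied by
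\[
M(x,y)=i(|x-y|-|x|)+k^{-1}g_1(k|x-y|),
\]
where $g_1$ is a symbol of order $0$. As a function of $(2^{-j}x,2^{-l}y)$, $2^{-l}M$ is bounded in $C^\infty$ on a fixed neighborhood of the relevant set. Cut it off there and take its Fourier transform. This writes $M$ as a superposition of products of unimodular functions of $x$ and of $y$, with total mass $O(2^l)$. Hence \eqref{dy} holds.
\end{proof}

\subsection{Decay on one dyadic energy range}

The next estimate applies both to $\widetilde H$ and to $H_R$. It uses no bound for the potential near the origin.

\begin{proposition}\label{one}
Let $0<\alpha<\min\{s,\beta-\frac12\}$. There are $\sigma\in(\frac12,1)$ and $c>0$ with the following property. Let $\varphi\in C_c^\infty$ be supported in the interior of a compact interval $I\subset(0,\infty)$, and let $\mu\ge\mu_0>0$. Let $L=H_0+W+K$, where $W$ is a bounded real function and $K$ is self-adjoint and commutes with complex conjugation. Assume that
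\begin{gather*}
|W(x)|\le C_0|x|^{-\beta}\quad(|x|\ge\tfrac12),\qquad\|K\|_{B(-N,N)}\le C_N\quad(N=1,2,\dots),\\
\|(L-z)^{-1}\|_{B(\sigma,-\sigma)}\le C_0\mu^{1-2m}\qquad(\re z\in\mu^{2m}I,\ 0<|\im z|\le1).
\end{gather*}
Then
\[
\|e^{-itL}\varphi(\mu^{-2m}L)\|_{B(s,-s)}\le C\mu^{-c}|t|^{-\alpha},\qquad|t|\ge1,
\]
where $C$ depends on $L$ and $\mu$ only through $\mu_0,C_0,C_1,\dots$.
\end{proposition}

\begin{proof}
By monotonicity in $s$ and interpolation with the trivial bound for $s=0$, we may assume $s=\beta-\frac12$. Choose $\epsilon>0$ small, and then $\sigma$ close to $\frac12$, so that
\[
(1-\epsilon)s>\alpha,\quad\tfrac12+(1-\epsilon)(\beta-2\sigma)>\alpha,\quad(1-\epsilon)(4\sigma-1)<1,\quad2\sigma+1<\beta.
\]
Then $s>\sigma+1$. Put $\tau=|t|\mu^{2m-1}$ and $T=\tau^{1-\epsilon}$. If $T$ is bounded, so are $t$ and $\mu$, and there is nothing to prove. So let $T$ be large.

We estimate $\la e^{-itL}\varphi(\mu^{-2m}L)f,g\ra$ for $\|f\|_s,\|g\|_s\le1$. At the cost of $O(T^{-s})$, we may assume that $f$ and $g$ are supported in $B_T$. Put $L_T=H_0+1_T(W+K)1_T$. Since $\|L-L_T\|_{B(-\sigma,\sigma)}\lesssim T^{2\sigma-\beta}$, the operator $L_T$ satisfies the same hypotheses as $L$, with $2C_0$ in place of $C_0$. Denote the two resolvents by $\cR$ and $\cR_T$.

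For $d\ge1$ we have
\[
\eta_d\cR(z)=\cR_0(z)Z(z),\qquad Z(z)=\eta_d+[H_0,\eta_d]\cR(z)-\eta_d(W+K)\cR(z).
\]
Therefore
\begin{equation}\label{ric}
\cR'(z)=\cR(z)^2=\cR(z)(1-\eta_d^2)\cR(z)+Z(\bar z)^*\cR_0'(z)Z(z).
\end{equation}
The same identities hold for $L_T$.

\emph{Step 1: the truncated operator.} Use \eqref{ric} for $L_T$ with $d=2T$. Then $Z=\eta_d+[H_0,\eta_d]\cR_T$. Put
\[
\Lambda=T\mu^{1-2m},\qquad q=T^{2\sigma-1},\qquad M_j=\sup_z\|1_{5T}\partial_z^j\cR_T(z)1_{5T}\|,\qquad M_{-1}=1.
\]
The hypothesis gives $M_0\lesssim q\Lambda$. Rescaling $B_{5T}$ to the unit ball and using \eqref{free} gives $\|1_{5T}\partial_z^j\cR_01_{5T}\|\lesssim\Lambda^{j+1}$. On $T<|x|<5T$ the operator $L_T$ coincides with $H_0$. So \eqref{E} at scale $1/\mu$, together with $\mu^{-2m}\lesssim\Lambda$, gives
\[
\|[H_0,\eta_d]\partial_z^j\cR_T1_{5T}\|\lesssim\Lambda^{-1}M_j+M_{j-1}.
\]
We claim that $M_j\lesssim q^{2j+1}\Lambda^{j+1}$. If this holds up to $j$, then $\|\partial_z^iZ1_{5T}\|\lesssim q^{2i+1}\Lambda^i$ for $i\le j$, and $Z1_{5T}$ takes values in $L^2(B_{5T})$. Differentiating \eqref{ric} $j$ times then gives $M_{j+1}\lesssim q^{2j+2}\Lambda^{j+2}$, which proves the claim.

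Stone's formula and $j$ integrations by parts now give
\[
|\la e^{-itL_T}\varphi(\mu^{-2m}L_T)f,g\ra|\lesssim|t|^{-j}\mu^{2m}q^{2j+1}\Lambda^{j+1}=qT\mu\,(q^2T/\tau)^j.
\]
Since $q^2T/\tau$ is a negative power of $\tau$, this is $O(\tau^{-N})$ for every $N$.

\emph{Step 2: one derivative.} Now take $d=1$. By \eqref{E} at scale $1/\mu$ and $\beta>2\sigma+1$, we have $\|Z\|_{B(\sigma+1,\sigma+1)}\lesssim1$. So \eqref{ric} and \eqref{free} give $\|\cR'\|_{B(\sigma+1,-\sigma-1)}\lesssim\mu^{2-4m}$. Inserting this in the definition of $Z$, and using \eqref{E} again, gives $\|Z'\|_{B(\sigma+1,\sigma)}\lesssim\mu^{1-2m}$.

In particular the boundary values $\cR(\lambda\pm i0)$ and $Z(\lambda\pm i0)$ exist, obey the same bounds, and are Lipschitz in $\lambda$. Put $\lambda=k^{2m}$, so that $k\approx\mu$. By Lemma \ref{rad} and $\eta\cR=\cR_0Z$, the function $v(k)=e^{\mp ik|x|}\eta\cR(k^{2m}\pm i0)\bar g$ is Lipschitz with values in $L^2_{-\sigma}$, and
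\begin{equation}\label{bv}
\|v\|_{-\sigma}+\|\partial_kv\|_{-\sigma}\lesssim\mu^{1-2m}.
\end{equation}
The same holds for $u(k)=e^{\mp ik|x|}\eta\cR_T(k^{2m}\pm i0)f$.

\emph{Step 3: the tail of the potential.} Insert $\cR-\cR_T=-\cR(L-L_T)\cR_T$ in Stone's formula. The part $K-1_TK1_T$ of $L-L_T$ contributes $O(T^{-N})$. Since $L$ is real, $\cR(z)$ equals its transpose. So, up to constant factors, the rest consists of the two integrals
\[
\int_{|x|>T}W(x)\int e^{-itk^{2m}\pm2ik|x|}\varphi(\mu^{-2m}k^{2m})k^{2m-1}u(k,x)v(k,x)\,dk\,dx .
\]
The second derivative of the phase has size $|t|\mu^{2m-2}$, for every $x$. Apply van der Corput's lemma to the inner integral, and then the Cauchy--Schwarz inequality in $x$ and \eqref{bv}. This gives the bound
\[
(|t|\mu^{2m-2})^{-1/2}\cdot\mu^{2m}\cdot\mu^{2-4m}\cdot T^{2\sigma-\beta}\lesssim|t|^{-1/2}T^{2\sigma-\beta}.
\]
Altogether we have $O(T^{-s}+|t|^{-1/2}T^{2\sigma-\beta})$. By the choice of $\epsilon$ and $\sigma$, this is $O(\mu^{-c}|t|^{-\alpha})$.
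\end{proof}

\section{Kato--Jensen type decay estimates}\label{s4}

\begin{proof}[\bf Proof of Theorem \ref{main}]
We have already seen that $1-P_{ac}$ has finite rank. We may assume $s=s'$, and all norms below are taken in $B(s,-s)$. Choose $\varphi\in C_c^\infty(0,\infty)$ such that the functions $\varphi_j(\lambda)=\varphi(2^{2mj}\lambda)$, $j\in\mathbf Z$, sum to $1$ for $\lambda>0$. Put $U_R(t)=e^{-itH}\varphi(R^{2m}H)P_{ac}$. Let $0<\alpha<\min\{s,\beta-\frac12\}$ and $t\ge1$.

By Proposition \ref{lap}, we can apply Proposition \ref{one} to $L=H_R$ with $\mu=1$, uniformly for $R\ge R_*$, where $R_*$ is large. Combine this with Proposition \ref{gain}. For $R<R_*$, apply Proposition \ref{one} to $L=\widetilde H$ with $\mu=1/R$, using Lemma \ref{high}. We obtain
\begin{equation}\label{piece}
\|U_R(t)\|\lesssim
\begin{cases}
\omega(R)^2\la R^{-2m}t\ra^{-\alpha},&R\ge R_*,\\
R^ct^{-\alpha},&R<R_*.
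\end{cases}
\end{equation}
In case (III) we have $m\alpha<\rho$. Summing \eqref{piece} over dyadic $R$ then gives $O(t^{-\alpha})$ for every $\alpha<\beta-\frac12$, as claimed.

In cases (I) and (II), choose $\alpha>\rho/m$. Put $R=t^{1/2m}$, so that $e^{-itH}P_{ac}=\sum_jU_{2^jR}(t)$. The terms with $2^jR<R_*$ sum to $O(t^{-\alpha})=o(\omega(R)^2)$. The other terms satisfy
\begin{equation}\label{dom}
\omega(R)^{-2}\|U_{2^jR}(t)\|\lesssim\la j\ra^22^{-2\rho j}\min\{1,2^{2m\alpha j}\}.
\end{equation}

If $\rho>0$, the right side is summable over $\mathbf Z$. Proposition \ref{meas}(a), with $\Phi=e^{-i\lambda}\varphi_j$, and dominated convergence give
\[
\omega(R)^{-2}e^{-itH}P_{ac}\to A_0\sum_j\int_0^\infty e^{-i\lambda}\varphi_j(\lambda)\lambda^{\rho/m-1}d\lambda=\Gamma(\rho/m)e^{-i\pi\rho/2m}A_0 .
\]
This is (I), with $A=(2m)^{-2\kappa}\Gamma(\rho/m)A_0$.

If $\rho=0$, take $\Phi$ as in Proposition \ref{meas}(b), with support so small that $\Phi\varphi_j=0$ for $j<0$. By \eqref{dom}, the terms with $j<0$ sum to $O(\omega(R)^2)$. For $j\ge0$ we have $|e^{-i\lambda}-\Phi(\lambda)^2|\lesssim2^{-2mj}$ on the support of $\varphi_j$. So Proposition \ref{gain} and the spectral theorem give
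\[
\|(e^{-itH}-\Phi(tH)^2)\varphi_j(tH)\|\lesssim2^{-2mj}\omega(R)^2 .
\]
Hence $e^{-itH}P_{ac}=\Phi(tH)^2P_{ac}+O((\log t)^{-2})$, and (II) follows from Proposition \ref{meas}(b).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{local}]
By Kato's criterion \cite[Theorem XIII.25]{RS}, the estimate is equivalent to $\|\mathbf 1_I(H)P_{ac}\|_{B(s,-s)}\lesssim|I|$ for all intervals $I$. Away from zero this holds by Lemma \ref{high}. For $I\subset R^{-2m}[1,2]$ with $R$ large and $s>\rho$, Propositions \ref{lap} and \ref{gain} give the bound $\omega(R)^2R^{2m}|I|$. This suffices if $\rho=m$ and $\kappa\le0$. If $\rho>m$, decrease $s$ so that $m<s<\rho$ and $s\notin\bA$. The bound is then $R^{2m-2s}|I|$, which again suffices.

In the remaining cases $s>\rho$, and Proposition \ref{meas} shows that $R^{2m}\|\mathbf 1_{[0,R^{-2m}]}(H)P_{ac}\|_{B(s,-s)}$ is unbounded as $R\to\infty$.
\end{proof}

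\section{Sharpness of the hypotheses}\label{s5}

\subsection{The weights}

We prove Theorem \ref{sharp}(i). Choose $F,G\in C_c^\infty$ with $\la e^{-iH_*}F,G\ra\ne0$, and let $R=t^{1/2m}$. The projection $1-P_{ac}$ has finite rank, and $D_R\to0$ weakly. So Proposition \ref{limit} gives
\[
\la e^{-itH}P_{ac}D_R^{-1}F,D_R^{-1}G\ra\to\la e^{-iH_*}F,G\ra.
\]
Since $\|D_R^{-1}F\|_s+\|D_R^{-1}G\|_s\lesssim R^s$, the lower bound follows.

For the upper bound, let first $s\notin\bA$. Then \eqref{piece} holds with $R^{-s}$ in place of $\omega(R)$. Since $m\ge2$, we can choose $\frac sm<\alpha<\min\{s,\beta-\frac12\}$, and the dyadic sum is $O(t^{-s/m})$. The case $s\in\bA$ follows by interpolation.

\subsection{Critical decay}

In the rest of this section $n>2m$. We have
\[
\sup_{z\notin[0,\infty)}\big\||x|^{-m}\cR_0(z)|x|^{-m}\big\|<\infty.
\]
Indeed, by scaling we may take $|z|=1$. The frequencies $|\xi|\ge2$ are handled by Rellich's inequality $\||x|^{-m}u\|\lesssim\|H_0^{1/2}u\|$. The remaining ones are handled by \eqref{free}, since $\theta(D)|x|^{-m}$ maps $L^2$ to $L^2_m$ for $\theta\in C_c^\infty$.

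Suppose $|V|\le\epsilon\la x\ra^{-2m}$ with $\epsilon$ small. Then the resolvent of $H$ is uniformly bounded in $B(m,-m)$, so $P_{ac}=1$. Moreover $\la H\psi,\psi\ra\gtrsim\||x|^{-m}\psi\|^2$ on $X_m$. So $H\ge0$ and zero is regular.

To prove Theorem \ref{sharp}(ii), take $\psi=\la x\ra^{-\gamma}$ with $\gamma>0$ small, and $V=-H_0\psi/\psi$. Then $V$ is a symbol of order $-2m$ with $|V|\lesssim\gamma\la x\ra^{-2m}$, and $H\psi=0$. Let $f\in C_c^\infty$ be nonnegative and nonzero, and suppose that $F(t)=\la e^{-itH}f,f\ra$ is $O(|t|^{-n/2m})$.

The function $F$ is bounded and holomorphic in $\im t<0$. By the Phragm\'en--Lindel\"of principle, $(t-i)^{n/2m}F(t)$ is bounded there. Taking $t=-i/\lambda$ gives $\|\mathbf 1_{[0,\lambda]}(H)f\|^2\lesssim\lambda^{n/2m}$. Hence $\|(1+R^{2m}H)^{-J}f\|\lesssim R^{-n/2}$ for a large fixed $J$. On the other hand, $H(\chi_R\psi)=[H_0,\chi_R]\psi$ is supported in $R\le|x|\le2R$, and the symbol estimates give $\|(1+R^{2m}H)^J\chi_R\psi\|\lesssim R^{n/2-\gamma}$. Thus $\la f,\psi\ra=\la f,\chi_R\psi\ra=O(R^{-\gamma})$ as $R\to\infty$, which is absurd.

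\subsection{Reflection by the tail of the potential}

We prove Theorem \ref{sharp}(iii). Fix a nonzero $\varphi\in C_c^\infty(1,2)$ with $\varphi\ge0$, and a real $f\in C_c^\infty$ with $\hat f\ne0$ on $|\xi|\le2$. Put $\sigma=\frac58$ and $I_V(t)=\la e^{-itH}\varphi(H)f,f\ra$. Call $V$ \emph{admissible} if $|V|\le\epsilon\la x\ra^{-\beta}$.

Let $\cR_V$ be the resolvent of $H_0+V$. For small $\epsilon$, the Neumann series shows that $\cR_V(\lambda\pm i0)$ is bounded in $B(\sigma,-\sigma)$, and that $\im\la\cR_V(\lambda+i0)f,f\ra$ has a positive lower bound. Both statements are uniform in $\lambda\in[1,2]$ and in admissible $V$.

Let $V_0$ be admissible with compact support, and let $t$ be large. Let $W$ be admissible and supported in $\Omega_t=\{mt\le|x|\le2mt\}$. Put $u=\cR_{V_0}(k^{2m}+i0)f$. Stone's formula and the resolvent identity, used twice, give
\begin{gather*}
I_{V_0+W}(t)=I_{V_0}(t)-\int W(x)\mathcal K(t,x)\,dx+O(t^{4\sigma-2\beta}),\\
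\mathcal K=\frac m{\pi i}\int e^{-itk^{2m}}\varphi(k^{2m})(u^2-\bar u^2)k^{2m-1}dk .
\end{gather*}
The error is $o(t^{1/2-\beta})$, because $\beta>2$.

We have $u=\cR_0(k^{2m}+i0)g$, where $g=f-V_0u$ has fixed compact support and depends smoothly on $k$. By the form of the free kernel, $e^{-ikr}r^{(n-1)/2}u(k,r\theta)$ converges as $r\to\infty$, in $C^\infty$ with respect to $k$ and uniformly in $\theta$. The limit $a(k,\theta)$ is $\hat g(k\theta)$ times a fixed nonvanishing function of $k$. Thus $\int|a|^2d\theta$ is a fixed positive function of $k$ times
\[
\im\la\cR_0(k^{2m}+i0)g,g\ra=\im\la u,f\ra,
\]
and it is bounded below independently of $V_0$.

On $\Omega_t$, the term $\bar u^2$ has no stationary point. The term $u^2$ has a nondegenerate one, at $mk^{2m-1}=r/t$. With this value of $k$, stationary phase gives
\[
|\mathcal K(t,r\theta)|=t^{-1/2}r^{1-n}\big(b(k)\varphi(k^{2m})|a(k,\theta)|^2+o(1)\big),
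\]
where $b>0$ does not depend on $V_0$. Hence $\int_{\Omega_t}|\mathcal K|\gtrsim t^{1/2}$ for large $t$. On $\Omega_t$ take $W$ to be $\pm\epsilon\la x\ra^{-\beta}$ times the sign of $\re\mathcal K$ or of $\im\mathcal K$. For one of these four choices,
\[
|I_{V_0+W}(t)|\ge ct^{1/2-\beta},
\]
where $c>0$ is independent of $V_0$ and $t$ is large depending on $V_0$.

Starting from $V_0=0$, repeat this step at times $t_1\ll t_2\ll\cdots$, and let $V$ be the sum of the resulting potentials. It is admissible. The pieces after the $j$-th change $I(t_j)$ by $O(t_{j+1}^{2\sigma-\beta})$. So $|I_V(t_j)|\ge\frac c2t_j^{1/2-\beta}$ if the times grow fast enough.

Finally, $I_V$ is the convolution of $F(t)=\la e^{-itH}f,f\ra$ with a Schwartz function whose integral is $\varphi(0)=0$. If $t^{\beta-1/2}F(t)$ had a finite limit, we would get $I_V(t)=o(t^{1/2-\beta})$. This contradiction completes the proof of Theorem \ref{sharp}.\qed

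\section{Proofs of the threshold results}\label{s6}

Write $\tau=\log R$. For $h=r^{a-n/2}(p\log r+q)\in\cH_a$ put $Nh=r^{a-n/2}p\in\cH_a$. Then
\[
N^2=0,\qquad D_Rh=R^a(1+\tau N)h .
\]
The orthogonal projection of $\cH_a$ onto $D_R\cL_a=(1+\tau N)\cL_a$, for a fixed inner product, is a bounded rational function of $\tau$. So it converges as $R\to\infty$. Let $\cL_a^*$ be the range of the limit. This space is invariant under all dilations.

\subsection{The scaling limit}

For $a\ge0$ fix a complement $\cM_a$ of $\cN_{a-1}$ in $\cN_a$, so that $\ell_a:\cM_a\to\cL_a$ is bijective. Let $b>0$ and $b\notin\bA$. Then $\cN^b=\cE\oplus\bigoplus_{0\le a<b}\cM_a$.

\begin{lemma}\label{blow}
Let $\psi=e+\sum\psi_a\in\cN^b$ depend on $R\to\infty$, with $\|1_R\psi\|\lesssim1$. Then $e$ and $h_a=D_R\ell_a\psi_a$ are bounded, and $D_R\psi-\sum h_a\to0$ in $H^{2m}_{loc}(\Ro)$. Every limit point of $D_R\psi$ lies in $\bigoplus_{0<a<b}\cL_a^*$. Conversely, every element of this space is the limit of $D_R\psi$ for some family $\psi\in\cN^b$.
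\end{lemma}

\begin{proof}
For large $R$, $\|1_R\cdot\|$ is a norm on $\cN^b$, and it increases with $R$. So $\psi$ and $e$ are bounded, and $D_Re\to0$ away from the origin. We have $|\psi_a|\lesssim R^{-a}\tau|h_a|$. So Lemma \ref{fred}(b) gives
\[
D_R\psi_a-h_a=O(R^{-\delta}\tau|h_a|)\quad\text{in }H^{2m}_{loc}(\Ro).
\]
The spaces $\cH_a$ are linearly independent on $\frac12<|y|<1$, where $D_R\psi$ is bounded in $L^2$. Hence the $h_a$ are bounded, and their limit points lie in $\cL_a^*$. A limit point of $D_R\psi$ is in $L^2(B_1)$, so it has no component of order $0$. For the converse, choose $h_a\in D_R\cL_a$ converging to the given components, and use the displayed estimate.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{limit}]
Let $b=2m-\frac14$ and $\cL^*=\bigoplus_{0<a<b}\cL_a^*$. Define $H_*U$ to be $H_0U$, computed on $\Ro$. Its domain consists of those $U\in L^2$ for which this function is in $L^2$ and $\chi(U-h)\in K_b$ for some $h\in\cL^*$. The domain contains $C_c^\infty(\Ro)$ and is dilation invariant.

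\emph{Symmetry.} For $U,U'\in\Dom H_*$ we have
\[
\la H_*U,U'\ra-\la U,H_*U'\ra=\lim_{\epsilon\to0}\la[H_0,\chi_\epsilon]U,U'\ra .
\]
Near the origin write $U=h+W$ and $U'=h'+W'$. All orders in $\cL^*$ are at least $\frac12$. So the terms containing $W$ or $W'$ are $O(\epsilon^{b+1/2-2m}|\log\epsilon|)$, and tend to $0$. By Lemma \ref{blow}, $h$ and $h'$ are limits of solutions $\Psi,\Psi'$ of $H_R\Psi=0$. For these,
\[
\la[H_0,\chi_\epsilon]\Psi,\Psi'\ra=\la H_R(\chi_\epsilon\Psi),\Psi'\ra=0.
\]
Hence $\la[H_0,\chi_\epsilon]h,h'\ra=0$, and $H_*$ is symmetric.

\emph{Passing to the limit.} We claim the following.
\begin{itemize}
\item[$(*)$] Suppose $U_R\rightharpoonup U$ and $H_RU_R\rightharpoonup G$ in $L^2_{loc}(\Rn)$ along a sequence $R\to\infty$, where $U,G\in L^2$. Then $U\in\Dom H_*$ and $H_*U=G$.
\end{itemize}
Away from the origin $V_R\to0$, so $H_0U=G$ there. By \eqref{E}, $H_R(\chi U_R)$ is bounded in $L^2$. So $u=D_R^{-1}(\chi U_R)$ satisfies $\|Hu\|_{2m-b}\lesssim R^{-b}$. By \eqref{dist}, $u=\psi+w$ with $\psi\in\cN^b$ and $\|w\|_{X_b}\lesssim R^{-b}$. Then $\|1_R\psi\|\lesssim1$, and the $K_b$ norm of $D_Rw$ over $|y|>1/R$ is bounded. Along a subsequence, Lemma \ref{blow} gives $\chi U=h+W$ with $h\in\cL^*$ and $W\in K_b$. This proves $(*)$.

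Let $z\notin\mathbf R$ and $F\in L^2$. By $(*)$, every weak limit point $U$ of $(H_R-z)^{-1}F$ solves $(H_*-z)U=F$. Hence $H_*$ is self-adjoint, and the resolvents converge weakly, and therefore strongly. Finally $D_\theta H_*D_\theta^{-1}=\theta^{-2m}H_*$ for all $\theta>0$. A nonzero eigenvalue would therefore produce uncountably many mutually orthogonal eigenvectors, which is impossible.
\end{proof}

\subsection{The uniform limiting absorption principle}

\begin{proof}[\bf Proof of Proposition \ref{lap}]
Suppose the bound fails. After complex conjugation if necessary, there are $R_k\to\infty$ and $z_k\to\lambda\in I$ with $\im z_k>0$, and $U_k=(H_{R_k}-z_k)^{-1}F_k$ with $\|U_k\|_{-\sigma}=1$ and $\|F_k\|_\sigma\to0$. By \eqref{E} we may assume that $U_k\to U$ weakly in $L^2_{-\sigma}$ and strongly in $H^{2m-1}_{loc}(\Ro)$. Then
\[
(H_0-z_k)\eta U_k=\eta F_k-\eta V_{R_k}U_k+[H_0,\eta]U_k\to G:=[H_0,\eta]U\quad\text{in }L^2_\sigma .
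\]
So $\eta U_k\to\eta U=\cR_0(\lambda+i0)G$ in $L^2_{-\sigma}$. Moreover,
\[
0\le\im\la\cR_0(\lambda+i0)G,G\ra=\lim\,(\im z_k)\|\eta U_k\|^2\le\lim|\la F_k,U_k\ra|=0 .
\]
Hence $U\in L^2$; this is (A2) if $\lambda>0$, and it is obvious if $\lambda<0$. By $(*)$, $H_*U=\lambda U$. Therefore $U=0$.

It remains to rule out concentration at the origin. Put $v_k=\chi U_k$. Since $\eta U_k\to0$ in $L^2_{-\sigma}$, the norms $\|v_k\|$ are bounded above and below. We also have $(H_{R_k}-z_k)v_k\to0$ in $L^2$, and $v_k\to0$ in $L^2(|y|>\epsilon)$ for every $\epsilon>0$. With $b=\frac14$ it follows that
\[
\big\|(R_k^{-1}+|y|)^{2m-b}H_{R_k}v_k\big\|\to0 .
\]
The rescaled form of \eqref{dist} now gives $v_k=\Psi_k+W_k$, where $H_{R_k}\Psi_k=0$ and $\|1_2W_k\|\to0$. Since $v_k$ is supported in $B_2$,
\[
z_k\la v_k,\Psi_k\ra=-\la(H_{R_k}-z_k)v_k,\Psi_k\ra\to0 .
\]
As $\lambda\ne0$, we get $\|v_k\|^2=\la v_k,\Psi_k\ra+\la v_k,W_k\ra\to0$, a contradiction.
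\end{proof}

\subsection{An elliptic estimate in large balls}

From now on $R$ is large. Put
\[
[u]_J=\sum_{j=0}^JR^{2mj}\|H^ju\|_{L^2(B_R)},
\]
where the powers of $H$ are computed in $B_R$.

\begin{lemma}\label{ball}
Let $0<b<2mJ$ and $b\notin\bA$.

(a) If $b<\rho+2m$, there is $\psi\in\cN^b$ with $\|1_R(u-\psi)\|_{-b}\lesssim R^{-b}[u]_J$.

(b) If $b<\rho$, then $\|1_RHu\|_{-b}\lesssim R^{-b-2m}[u]_{J+1}$.
\end{lemma}

\begin{proof}
By \eqref{dist} applied to $\chi_{R/4}u$, and \eqref{E}, there is $\psi\in\cN^b$ with
\[
\|1_R(u-\psi)\|_{-b}\lesssim R^{-b}[u]_1+\|1_RHu\|_{2m-b}.
\]
This proves (a) for $b\le2m$. It also shows that (b) for $(b-2m,J-1)$ implies (a) for $(b,J)$. So it suffices to derive (b) from (a) for the same $(b,J)$.

Let $b<\rho$, so that $\cN^b=\cE\subset X_{-b}$. Normalize $[u]_{J+1}=R^{2m}$. Applying (a) to $Hu$ gives $e\in\cE$ with $\|1_R(Hu-e)\|_{-b}\lesssim R^{-b}$. Then
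\[
\|e\|^2\lesssim\la e,\chi_{R/4}e\ra=\la u,[H_0,\chi_{R/4}]e\ra-\la Hu-e,\chi_{R/4}e\ra\lesssim R^{-b}\|e\| .
\]
So $\|e\|\lesssim R^{-b}$, and (b) follows.
\end{proof}

Let $s>\rho$. Fix $b$ with $\rho<b<\min\{s,\rho+\delta\}$, and fix $J$ with $2mJ>b$. Then $\cN^b=\cN_\rho=\cE\oplus\cM$, where $\cM=\cM_\rho$ is chosen below. Suppose that
\begin{equation}\label{norm}
u\in L^2,\qquad u\perp\cE,\qquad\|u\|+[u]_J\lesssim1 .
\end{equation}
Lemma \ref{ball}(a) gives
\begin{equation}\label{dec}
u=1_R(\psi+e)+w,\qquad\psi\in\cM,\quad e\in\cE,\quad\|w\|_{-b}\lesssim R^{-b},\quad\|w\|\lesssim1 .
\end{equation}
By Lemma \ref{blow}, $e$ and $h=D_R\ell_\rho\psi$ are bounded. In particular $|\psi|\lesssim R^{-\rho}\tau$.

\subsection{The case $\rho>0$}

Give $\cL_{-\rho}$ the inner product $(\cdot,\cdot)_S$. The adjoint $\ell_{-\rho}^*:\cL_{-\rho}\to\cE$ is injective. Define $\pi:\cH_\rho\to\cL_{-\rho}$ by $(\pi h,g)_S=(h,g)_S$ for $g\in\cL_{-\rho}$. By (H1), the elements of $\cL_{-\rho}$ are homogeneous and $\pi N=0$. Therefore Lemma \ref{fred}(b) gives, for $\psi\in\cN_\rho$ and $e'\in\cE$,
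\[
\la1_R\psi,e'\ra=\tau\,(\pi\ell_\rho\psi,\ell_{-\rho}e')_S+\gamma(\psi,e')+O(R^{-\delta/2}|\psi||e'|).
\]
Here $\gamma$ is a sesquilinear form, independent of $R$, which on $\cE\times\cE$ is the $L^2$ inner product. We choose $\cM=\{\psi:\gamma(\psi,\cdot)=0\}$.

\emph{Step 1: a formula for $u$.} In \eqref{dec}, define $c\in\cL_{-\rho}$ by
\[
(c,g)_S=R^\rho\la w,\eta g\ra=\la D_Rw,\eta_{1/R}\,g\ra,\qquad g\in\cL_{-\rho}.
\]
The two bounds for $w$, used inside and outside $B_R$, show that $c$ is bounded. For a unit vector $e'\in\cE$ we have $e'-\eta\ell_{-\rho}e'\in L^2_b$. Hence
\[
\la w,e'\ra=R^{-\rho}(c,\ell_{-\rho}e')_S+O(R^{-b}),\qquad\la1_Re,e'\ra=\la e,e'\ra+O(R^{-2\rho}).
\]
Also $\ell_\rho\psi=R^{-\rho}(1-\tau N)h$. So the condition $u\perp\cE$ gives, for some $\epsilon>0$,
\[
R^\rho e=-\ell_{-\rho}^*(\tau\pi h+c)+O(R^{-\epsilon}).
\]
Moreover $\|u-\psi-e\|_{-b}\lesssim R^{-b}\tau^2$. After decreasing $\epsilon$, we obtain in $L^2_{-b}$
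\begin{equation}\label{formula}
R^\rho u=T_R(h,c)+O(R^{-\epsilon}),\qquad T_R(h,c):=\ell_\rho^{-1}(1-\tau N)h-\ell_{-\rho}^*(\tau\pi h+c).
\end{equation}

\emph{Step 2: the size of $T_R$.} We claim that $T_R:D_R\cL_\rho\oplus\cL_{-\rho}\to\cN_\rho$ has norm comparable to $\tau^\kappa$. The two terms of $T_R$ lie in the complementary spaces $\cM$ and $\cE$. So
\[
\|T_R\|\approx\sup_{0\ne g\in\cL_\rho}\frac{|g|+\tau|\pi g|}{|g+\tau Ng|}+\dim\cL_{-\rho},
\]
where an empty supremum is $0$. The supremum is $O(\tau)$, since $g=(1-\tau N)(g+\tau Ng)$ and $\pi g=\pi(g+\tau Ng)$.

Let $\kappa=1$. Then either there is $g_1\in\cL_\rho$ with $0\ne Ng_1\in\cL_\rho$, and we test with $g=g_1-\tau Ng_1$; or there is $g\in\cL_\rho$ with $Ng=0$ and $\pi g\ne0$, and we test with it. In both cases the supremum is comparable to $\tau$.

Let $\kappa\ne1$. Then $\cL_\rho\cap N\cL_\rho=0$, and $\pi$ vanishes on $\cL_\rho\cap\ker N$. So $|g+\tau Ng|\approx|g|+\tau|Ng|$ and $|\pi g|\lesssim|Ng|$ on $\cL_\rho$. The supremum is therefore $O(1)$. It is comparable to $1$ if $\cL_\rho\cap\ker N\ne0$. It is comparable to $1/\tau$ if $N$ is injective on $\cL_\rho$ and $\cL_{-\rho}=0$. This proves the claim.

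By \eqref{formula}, we conclude that
\begin{equation}\label{glob}
\eqref{norm}\ \text{ implies }\ \|u\|_{-s}\lesssim\omega(R).
\end{equation}
Let $Q_R$ be the orthogonal projection of $\cH_\rho$ onto $D_R\cL_\rho$. The map $(h,c)\mapsto T_R(Q_Rh,c)$ is rational in $\tau$, with norm comparable to $\tau^\kappa$. So after division by $\tau^\kappa$ it converges to a nonzero map $T_*$. Since $Q_R^2=Q_R$, the map $T_*$ is nonzero on $\cL_\rho^*\oplus\cL_{-\rho}$.

\begin{proof}[\bf Proof of Proposition \ref{meas}(a)]
Put
\[
S_R=\omega(R)^{-1}(1-P_0)(R^{2m}H-i)^{-J}D_R^{-1}\in B(0,-s).
\]
Let $F_R\rightharpoonup F$ in $L^2$ along a sequence $R\to\infty$. Then $u=\omega(R)S_RF_R$ satisfies \eqref{norm}. By Proposition \ref{limit}, and since $P_0$ has finite rank, $D_Ru\rightharpoonup U:=(H_*-i)^{-J}F$.

Along a subsequence, $h\to h_*\in\cL_\rho^*$. By Lemma \ref{blow}, $D_Rw$ then converges weakly to $W=U-1_1h_*$. The functions $\eta_{1/R}\max\{1,|y|^{-b}\}D_Rw$ are bounded in $L^2$. Hence $|y|^{-b}W\in L^2(B_1)$, and $c\to c_*$, where $(c_*,g)_S=\int W\bar g$. No nonzero element of $\cH_\rho$ lies in $|y|^bL^2(B_1)$. So $h_*$ and $c_*$ are determined by $U$, and the whole sequence converges.

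By \eqref{formula}, $S_RF_R\to SF:=T_*(h_*,c_*)$ in $L^2_{-s}$. The operator $S$ is bounded, with range in $\cN_\rho$. Applying this to unit vectors $F_R$ that almost attain the norm of $S_R-S$, we find that $S_R\to S$ in norm.

Next, $S\ne0$. Let $h_*\in\cL_\rho^*$, $G\in C_c^\infty(\Ro)$ and $U=\chi h_*+G$. Then $U\in\Dom H_*$; if $\rho\ge2m$, this is because $\chi h_*\in K_{2m-1/4}$. Moreover $H_*U\in C_c^\infty(\Ro)$, so $U\in\Dom H_*^J$. By varying $G$ we can give $c_*$ any value. So $S$ takes all the values of $T_*$ on $\cL_\rho^*\oplus\cL_{-\rho}$.

Let $\Phi\in C_c(\mathbf R)$ and $\Psi(\lambda)=(1+\lambda^2)^J\Phi(\lambda)$. For large $R$, Proposition \ref{lap} gives $\Phi(R^{2m}H)P_{ac}=\Phi(R^{2m}H)(1-P_0)$. Therefore, in $B(s,-s)$,
\[
\omega(R)^{-2}\Phi(R^{2m}H)P_{ac}=S_R\Psi(H_R)S_R^*\to S\Psi(H_*)S^*=:\int\Phi\,d\mathfrak m .
\]
The operator valued measure $\mathfrak m$ is nonnegative. It is nonzero because $S\ne0$, and it is supported in $[0,\infty)$ by Proposition \ref{lap}. Since $\omega(\theta R)/\omega(R)\to\theta^{-\rho}$, it satisfies
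\[
\int\Phi(\theta^{2m}\lambda)\,d\mathfrak m=\theta^{-2\rho}\int\Phi\,d\mathfrak m,\qquad\theta>0.
\]
Hence $d\mathfrak m=A_0\lambda^{\rho/m-1}d\lambda$ with $A_0\ne0$.
\end{proof}

\subsection{The case $\rho=0$}

Now $n$ is even, $\cN_0\subset L^2_{-1/2}$ and $\cE=\cN_{-1}\subset L^2_{1/2}$. So we can take $\cM$ to be the set of $\psi\in\cN_0$ orthogonal to $\cE$. It has the basis $\psi_i$ of Theorem \ref{main}(II). Put $f_i=\chi_{R/2}\psi_i$. The elements of $\cL_0$ are homogeneous, so Lemma \ref{fred}(b) gives
\begin{equation}\label{fi}
\begin{gathered}
\la\psi_j,f_i\ra=\tau\delta_{ij}+O(1),\qquad\la f_j,f_i\ra=\tau\delta_{ij}+O(1),\\
\|f_i\|_b\lesssim R^b,\qquad\|Hf_i\|\lesssim R^{-2m},\qquad\|P_0f_i\|\lesssim1 .
\end{gathered}
\end{equation}
Pair \eqref{dec} with the elements of $\cE$. This gives $\|e\|\lesssim R^{-b}$. Then pair it with $f_i$. This gives $\la u,f_i\ra=\la\psi,f_i\ra+O(1)$. Therefore \eqref{norm} implies
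\begin{equation}\label{zero}
\Big\|u-\frac1\tau\sum_i\la u,f_i\ra\psi_i\Big\|_{-s}\lesssim\frac1\tau .
\end{equation}

\begin{proof}[\bf Proof of Proposition \ref{meas}(b)]
Put $S_R=\Phi(R^{2m}H)(1-P_0)$. For $\|F\|\le1$, the function $u=S_RF$ satisfies \eqref{norm}. Since $|1-\Phi(\lambda)|\lesssim|\lambda|$, \eqref{fi} gives $\|S_Rf_i-f_i\|\lesssim1$. So by \eqref{zero},
\[
S_R=\frac1\tau\sum_i\la\cdot,f_i\ra\psi_i+O(\tau^{-1})\quad\text{in }B(0,-s).
\]
The main term has norm $O(\tau^{-1/2})$. For large $R$ we have $\Phi(R^{2m}H)^2P_{ac}=S_RS_R^*$, and the result follows from \eqref{fi}.
\end{proof}

\subsection{Proof of Proposition \ref{gain}}

Let $s>\rho$. We first show that, for $v\in\Dom H^{J+1}$,
\begin{equation}\label{side}
\|Hv\|_{-s}\lesssim\omega(R)\sum_{j=0}^{J+1}R^{2m(j-1)}\|\la x/R\ra^{-s}H^jv\| .
\end{equation}
Normalize the sum to be $1$. The part of $Hv$ outside $B_R$ contributes $O(R^{-s})$, which is $O(\omega(R))$. Inside $B_R$, $Hv$ coincides with $u=H(\chi_Rv)$. This function is orthogonal to $\cE$, and it satisfies \eqref{norm} by \eqref{E}. If $\rho>0$, apply \eqref{glob}. If $\rho=0$, then $\la u,f_i\ra=\la\chi_Rv,Hf_i\ra=O(1)$ by \eqref{fi}, and we apply \eqref{zero}. This proves \eqref{side}.

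If $0<s<\rho$ and $s\notin\bA$, then \eqref{side} holds with $R^{-s}$ in place of $\omega(R)$, by Lemma \ref{ball}(b) with $b=s$.

Now apply \eqref{side} to $v=H^{-1}\Phi(R^{2m}H)\la x\ra^{-s}f$. Take adjoints and apply it once more. We obtain
\[
\|\Phi(R^{2m}H)\|_{B(s,-s)}\lesssim\omega(R)^2\sum_{j=-2}^{2J}\big\|\la x/R\ra^{-s}(R^{2m}H)^j\Phi(R^{2m}H)\la x/R\ra^{-s}\big\| .
\]
Conjugating each term on the right by $D_R$ gives the proposition.\qed

\end{document}
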